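\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Wormhole shapes from two quasinormal tones: asymmetry, long necks and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Numerical work has shown that scalar quasinormal modes (QNMs) can tell apart the first few generalised Ellis--Bronnikov wormholes. We prove a uniqueness theorem for all asymptotically flat, spherically symmetric, ultra-static wormholes with a single throat and a dilation-analytic radius function. No reflection symmetry is assumed, and the throat may be flat to any finite order. We first expand the QNMs to all orders at large multipole number. We then show that the fundamental mode and the first overtone, along any infinite set of multipoles, fix the Taylor series of the radius at the throat up to reflection. They therefore fix an analytic wormhole completely. There are no exceptional cases, because of a strict inequality between the two lowest states of the oscillator $-d^2/dy^2+y^n$, which we prove for every even $n$. In contrast, the expansion of a single tone leaves all the odd Taylor coefficients of the centrifugal potential free. The theorem also holds for electromagnetic and axial gravitational modes, and for the two lowest levels of a semiclassical potential well.
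\end{abstract}

\maketitle

\section{\bf Introduction}

\noindent How much of the geometry of a wormhole is recorded in its ringing? Dutta Roy, Aneesh and Kar \cite{DAK} studied this question for the ultra-static family \cite{KMMS} with radius
\begin{equation}
r(\ell)=(\ell^n+b_0^n)^{1/n},\qquad n=2,4,6,\dots
\label{geb}
\end{equation}
They computed the fundamental scalar QNMs and found that these separate the members with small $n$. For large $n$, or large multipole number $m$, the frequencies were hard to tell apart. Axial gravitational modes were computed later in \cite{DR}. In both papers the wormhole is known beforehand to lie in the family (\ref{geb}).

\noindent Reconstruction without such an ansatz has also been studied. Konoplya \cite{Kon} used the WKB series at large $m$ to recover, term by term, the shape function of a tideless wormhole. His method needs reflection symmetry and a quadratic potential peak, so it excludes every member of (\ref{geb}) with $n>2$. V\"olkel and Kokkotas \cite{VK} inverted the Bohr--Sommerfeld rule to approximate symmetric double barriers.

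\noindent The closest rigorous results concern the operator $-\hbar^2d^2/dx^2+V$, with $\hbar$ in the role of $1/m$. Colin de Verdi\`ere and Guillemin \cite{CG} and Hezari \cite{Hez} recovered the Taylor series of an asymmetric well from the expansions of \emph{all} its low-lying levels, provided that $V''(0)\neq0$ and $V'''(0)\neq0$. Whether the last condition can be dropped is the first open problem listed in \cite{CG}. Iantchenko \cite{Ian} treats the corresponding problem for resonances. Colin de Verdi\`ere \cite{CdV} removed both conditions, but used the whole spectrum in a fixed energy interval, which contains of order $1/\hbar$ levels. Recent two-dimensional results \cite{WW} rest on the Birkhoff normal form, which also involves infinitely many levels. Inversion from a single level, due to Hall \cite{Hall}, applies to symmetric wells.

\noindent Here we show that \emph{two} tones suffice, with no symmetry, nondegeneracy or genericity assumption, and that the expansion of one tone does not. In particular, two tones single out each member of (\ref{geb}), however large $n$ is, within an infinite-dimensional class of wormholes.

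\noindent Section II describes the geometries, and Section III relates scalar waves on them to an anharmonic oscillator. Section IV contains the QNM expansion and the uniqueness theorem. The inequality behind the theorem is proved in Section V. Section VI covers other fields and Section VII concludes. The error estimates for the expansion are in the Appendix.

\section{\bf The class of ultra-static wormholes}

\noindent We consider line elements
\begin{equation}
ds^2=-dt^2+d\ell^2+r^2(\ell)\,d\Omega^2,\qquad -\infty<\ell<\infty,
\end{equation}
with $r$ smooth and positive, and write $b_0=r(0)$. We call the wormhole \emph{admissible} if two conditions hold.

\noindent (a) There is a single throat: $\ell\,r'(\ell)>0$ for $\ell\ne0$, and $r-b_0$ vanishes at $\ell=0$ to a finite order $n$. This order is necessarily even.

\noindent (b) For some $\theta_0>0$, $r$ extends holomorphically and without zeros to the double sector $\Sigma=\{\ell\neq0:\ |\arg(\pm\ell)|<\theta_0\}$. In the two halves of $\Sigma$, $r/\ell\to\pm1$ at infinity. As $\ell\to0$ in $\Sigma$, $r$ is asymptotic to its Taylor series.

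\noindent Condition (b) expresses asymptotic flatness and allows the QNMs to be defined by complex scaling. An admissible wormhole is \emph{analytic} if $r$ is also analytic at $\ell=0$. Its Taylor series there then determines $r$ everywhere.

\noindent With $x=\ell/b_0$, we record the Taylor series in the form
\begin{equation}
W(x)=\frac{b_0^2}{r^2}\sim1-c\,x^n\left(1+a_1x+a_2x^2+\cdots\right),\qquad c>0.
\label{taylor}
\end{equation}
The reflection $\ell\to-\ell$ is an isometry which changes the sign of all the odd $a_j$.

\noindent The wormholes (\ref{geb}) are admissible and analytic, with $c=2/n$. Asymmetric examples are $r=b_0(1+x^n+\kappa x^{n+p}+x^{2j})^{1/(2j)}$, with $p$ odd, $2j>n+p$ and $\kappa\neq0$ small. Thus the asymmetry can first appear at an arbitrarily high order.

\section{\bf Scalar waves and the throat oscillator}

\noindent Separating $\Box\Phi=0$ with $\Phi=Y_m\,e^{-i\omega t}u/r$, where $Y_m$ is a spherical harmonic of degree $m$, gives \cite{DAK}
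\begin{equation}
-u_{xx}+\left[L^2W+U\right]u=b_0^2\omega^2u,\qquad L^2=m(m+1),\qquad U=\frac{r_{xx}}{r}.
\label{radial}
\end{equation}
Set
\begin{equation}
x=\varepsilon y,\qquad \varepsilon=e^{i\pi/(n+2)}(cL^2)^{-1/(n+2)},\qquad E=\varepsilon^2(b_0^2\omega^2-L^2).
\label{eps}
\end{equation}
Since $cL^2\varepsilon^{n+2}=-1$, eq.~(\ref{radial}) becomes, as a formal series,
\begin{equation}
\Big[H+\sum_{j\ge1}\varepsilon^ja_jy^{n+j}+\varepsilon^2U(\varepsilon y)\Big]u=Eu,\qquad H=-\frac{d^2}{dy^2}+y^n .
\label{osc}
\end{equation}
Turning a barrier into a well in this way is a familiar device for $n=2$ \cite{FM}. For $n>2$, the scale $|\varepsilon|$ is that of the quasimodes constructed for the profile (\ref{geb}) in \cite{CW}.

\noindent Let $e_0<e_1<\cdots$ be the eigenvalues of $H$ on $L^2(\mathbb R)$. The real eigenfunctions $\psi_k$ have parity $(-1)^k$, and we normalise them by $\int_0^\infty\psi_k^2\,dy=1$. Rayleigh--Schr\"odinger theory applied to (\ref{osc}) gives a formal eigenvalue
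\begin{equation}
E_k=e_k+E_{k,2}\,\varepsilon^2+E_{k,4}\,\varepsilon^4+\cdots .
\label{RS}
\end{equation}
Odd powers are absent because (\ref{osc}) is invariant under $(y,\varepsilon)\to(-y,-\varepsilon)$.

\noindent For odd $p,q\geq1$ define
\begin{equation}
M_k(s)=\int_0^\infty y^s\psi_k^2\,dy,\qquad S_k(p,q)=\int_0^\infty y^{n+q}\psi_k\,\phi\,dy,
\end{equation}
where $\phi\in L^2(\mathbb R)$ solves $(H-e_k)\phi=y^{n+p}\psi_k$ and has parity opposite to $\psi_k$. We need three facts about (\ref{RS}).

\noindent $\bullet$ Give $a_j$ the weight $j$ and $c$ the weight $n$. The coefficient of $x^{j-2}$ in $U$ then has weight $j$ and is divisible by $c$. Hence $E_{k,N}$ is a real polynomial in $c,a_1,a_2,\dots$, homogeneous of weight $N$, whose coefficients depend only on $n$ and $k$. The term $U$ contributes only to monomials containing $c$.

\noindent $\bullet$ By first-order perturbation theory, the coefficient of $a_N$ in $E_{k,N}$ is $M_k(n+N)>0$.

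\noindent $\bullet$ By second-order perturbation theory, for odd $p,q$ the coefficient of $a_pa_q$ in $E_{k,p+q}$ is $-2S_k(p,q)$ if $p\ne q$, and $-S_k(p,p)$ if $p=q$.

\section{\bf Quasinormal modes}

\subsection{\bf Definition and labelling}

\noindent The potential in (\ref{radial}) is $O(x^{-2})$ in every smaller sector of $\Sigma$. Fix a small $\theta>0$. The outgoing solutions $u\sim e^{\pm i\omega\ell}$ continue from ${\rm Im}\,\omega>0$ to $\arg\omega>-\theta$ as the solutions which decay along the rays $\pm e^{i\theta}\mathbb R_+$. Thus $\omega$, with $|\arg\omega|<\theta$, is a QNM exactly when (\ref{radial}) has a nonzero square-integrable solution on the line $e^{i\theta}\mathbb R$. This is the usual complex scaling definition \cite{AC}.

\noindent For each $m$ we list the QNMs with ${\rm Re}\,\omega>0$ as $\omega_0(m),\omega_1(m),\dots$ in order of increasing $|\arg\omega|$, that is, of decreasing quality factor. We call $\omega_k$ the $k$-th \emph{tone}. The labelling requires no knowledge of the geometry.

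\subsection{\bf Results at large $m$}

\begin{theorem}\label{thm:exp}
For an admissible wormhole and fixed $k$, the tone $\omega_k(m)$ exists and is simple for all large $m$. It has the complete asymptotic expansion
\begin{equation}
b_0^2\,\omega_k^2(m)\sim L^2+\varepsilon^{-2}\left(e_k+E_{k,2}\,\varepsilon^2+E_{k,4}\,\varepsilon^4+\cdots\right).
\label{expansion}
\end{equation}
\end{theorem}

\noindent For $n=2$ this is the known expansion of barrier-top resonances \cite{top}. The Appendix gives a proof for all $n$. The leading behaviour is
\begin{equation}
b_0\,{\rm Re}\,\omega_k\sim m,\qquad
-b_0\,{\rm Im}\,\omega_k\sim\frac{e_k}{2}\,c^{2/(n+2)}\sin\Big(\frac{2\pi}{n+2}\Big)\,m^{-(n-2)/(n+2)} .
\label{leading}
\end{equation}
So the frequencies of the $n>2$ members of (\ref{geb}) do approach one another at large $m$, as seen in \cite{DAK}. However, the power with which the damping falls off gives $n$.

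\noindent As a check, take (\ref{geb}) with $n=4$, $b_0=1$, $m=10$, and the known value $e_0=1.06036$. The first two terms of (\ref{expansion}) give $\omega_0^2\approx110+55^{1/3}e^{-i\pi/3}e_0$, or $\omega_0\approx10.585-0.165\,i$. The direct integration value in Table I of \cite{DAK} is $10.588-0.162\,i$.

\subsection{\bf Two tones determine the shape}

\noindent Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r$ and $\tilde r$ be admissible. Suppose that
\begin{equation}
\omega_k(m)-\tilde\omega_k(m)=O(m^{-\infty}),\qquad k=0,1,
\label{data}
\end{equation}
as $m\to\infty$ through some infinite set of integers. Then $\tilde r(\ell)$ has the same Taylor series at the throat as $r(\ell)$ or as $r(-\ell)$. If both wormholes are analytic, they are isometric.
\end{theorem}

\noindent Conversely, by Theorem \ref{thm:exp}, equality of the Taylor series up to reflection implies (\ref{data}) for every $k$. The proof of Theorem \ref{thm:main} finds two new coefficients at each order, as in \cite{CG,Hez}. The new ingredient is the following inequality, proved in Section V.

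\begin{lemma}\label{lem:key}
For every even $n\ge2$ and all odd $p,q\ge1$,
\begin{equation}
\frac{S_1(p,q)}{M_1(n+p+q)}>\frac{S_0(p,q)}{M_0(n+p+q)} .
\label{key}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{leading}) the two wormholes have the same $b_0$, then the same $n$, and then the same $c$. They therefore have the same $\varepsilon$, and (\ref{expansion}) gives $E_{k,N}=\tilde E_{k,N}$ for $k=0,1$ and all $N$.

Let $p$ be the least odd index for which $a_p$ or $\tilde a_p$ is nonzero, with $p=\infty$ if there is none. A monomial of even weight contains an even number of factors with odd index. It vanishes for both wormholes if one of these indices is below $p$.

For even $N<2p$, the surviving monomials of $E_{k,N}$ contain no odd index. Thus $E_{0,N}$ is $M_0(n+N)a_N$ plus a polynomial in $c,a_2,\dots,a_{N-2}$, and $a_N=\tilde a_N$ by induction. This settles the case $p=\infty$.

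For $N=2p$, the only surviving monomial with an odd index is $a_p^2$. Hence
\[
M_k(n+2p)\,(a_{2p}-\tilde a_{2p})-S_k(p,p)\,(a_p^2-\tilde a_p^2)=0,\qquad k=0,1 .
\]
By Lemma \ref{lem:key} this system has nonzero determinant. So $a_{2p}=\tilde a_{2p}$ and $a_p^2=\tilde a_p^2$. After reflecting $\tilde r$ if necessary, $a_p=\tilde a_p\ne0$.

Now let $N>2p$ be even and put $q=N-p$. Assume that the even coefficients of index below $N$ agree, and also the odd ones of index below $q$. The only surviving monomials of weight $N$ which involve any other coefficient are $a_N$ and $a_pa_q$. Hence
\[
M_k(n+N)\,(a_N-\tilde a_N)-2a_pS_k(p,q)\,(a_q-\tilde a_q)=0,\qquad k=0,1 .
\]
Lemma \ref{lem:key} gives $a_N=\tilde a_N$ and $a_q=\tilde a_q$, which completes the induction.
\end{proof}

\noindent The proof is a reconstruction procedure. For $n=2$, for example, the standard harmonic oscillator matrix elements give
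\[
E_{0,2}=c+\tfrac34a_2-\tfrac{11}{16}a_1^2,\qquad E_{1,2}=c+\tfrac{15}4a_2-\tfrac{71}{16}a_1^2 .
\]
The leading asymmetry is therefore $a_1^2=5E_{0,2}-E_{1,2}-4c$. In this case (\ref{key}) reads $71/60>11/12$.

\subsection{\bf Is one tone enough?}

\begin{theorem}\label{thm:one}
Fix an admissible wormhole, a tone $k$, and arbitrary real numbers $\tilde a_1,\tilde a_3,\tilde a_5,\dots$. There is an admissible wormhole with these odd coefficients for which $\tilde\omega_k(m)-\omega_k(m)=O(m^{-\infty})$.
\end{theorem}

\begin{proof}
Keep $b_0$, $n$ and $c$. Since $M_k(n+N)>0$, the equations $\tilde E_{k,N}=E_{k,N}$ can be solved in turn for $\tilde a_2,\tilde a_4,\dots$. This defines a formal series $\hat r$, which we realise by Ritt's construction \cite{Was}.

Take $\theta_0<\pi/4$. Write $e^{x^2}\ln(\hat r'/r')=\sum_{j\ge1}f_jx^j$ as a formal series, and put
\[
\varphi(x)=e^{-x^2}\sum_{j\ge1}f_jx^j\big(1-e^{-d_j/x^2}\big),\qquad d_j=\frac1{j!\,(1+|f_j|)} .
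\]
In $\Sigma$ the $j$-th term of the sum is bounded by $|x|^{j-2}/j!$. So $\varphi$ is holomorphic there, real on the real axis, and tends to zero at infinity. Its asymptotic series at $0$ is $\ln(\hat r'/r')$.

The function $\tilde r=b_0+\int_0^\ell r'e^{\varphi}\,d\ell$ satisfies (a), satisfies (b) in a smaller sector, and has Taylor series $\hat r$. Theorem \ref{thm:exp} finishes the proof.
\end{proof}

\noindent These examples need not be analytic at the throat. Replacing the sum in $\varphi$ by a partial sum of $\sum f_jx^j$ gives analytic ones, with agreement to any prescribed finite order.

\section{\bf Comparing the two lowest oscillator states}

\noindent We now prove Lemma \ref{lem:key}. The plan is to write $S_k/M_k$ as an average of an increasing function. We then compare the two states at equal values of $-y\psi'/\psi$, instead of at equal $y$. The comparisons are instances of the dispersive and convex orders of probability theory \cite{SS}, and we prove them directly.

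\subsection{\bf Preliminaries}

\noindent In this section $k\in\{0,1\}$, $y>0$ and $\psi_k>0$. We drop the index $k$ in statements that hold for both states. Put
\[
\alpha=n+p,\qquad \beta=n+q,\qquad \gamma=n+p+q,\qquad M=M(\gamma),\qquad \bar\sigma=\tfrac12(\gamma+1),
\]
\[
w=-\frac{\psi'}{\psi},\qquad \sigma=yw,\qquad Z=y^2w',\qquad F_s(y)=\int_y^\infty z^s\psi^2(z)\,dz .
\]
At infinity $w\sim y^{n/2}$ \cite{Olv}. The eigenvalue equation gives $w'=w^2-y^n+e$, and so
\begin{equation}
w''=2ww'-ny^{n-1},\qquad \psi^2w'=nF_{n-1}>0 .
\label{ric}
\end{equation}
The second identity holds because both sides have the same derivative and vanish at infinity.

\noindent Thus $w$ increases. It has one zero $y_*$, with $y_*=0$ for $k=0$ and $y_*>0$ for $k=1$. On $[y_*,\infty)$ the function $\sigma$ increases from $0$ to $\infty$. We call its value the \emph{level}, and write $y_k(\sigma)$ for the inverse function, so that
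\begin{equation}
\frac{d\ln y_k}{d\sigma}=\frac1{\sigma+Z_k}.
\label{dlny}
\end{equation}
The Wronskian identity $\psi_0\psi_1(w_0-w_1)=(e_1-e_0)\int_y^\infty\psi_0\psi_1\,dz$ shows that $w_1<w_0$. Together with $w\sim y^{n/2}$, this gives
\begin{equation}
y_1(\sigma)>y_0(\sigma),\qquad \lim_{\sigma\to\infty}\frac{y_1(\sigma)}{y_0(\sigma)}=1 .
\label{yy}
\end{equation}

\noindent For $s\geq0$ let $K_s=y^{s+1}\psi^2/F_s$. Then
\begin{equation}
\frac1{K_s(y)}=\int_0^\infty\exp\Big[(s+1)\xi-2\int_0^\xi\sigma(e^\eta y)\,d\eta\Big]d\xi .
\label{haz}
\end{equation}
This shows that $K_s$ is strictly increasing for $y\ge y_*$. It is also strictly increasing for $y<y_*$, where $\psi$ increases and $F_s$ decreases.

\noindent Finally, integration by parts gives
\begin{equation}
\int_y^\infty\sigma z^\gamma\psi^2\,dz=\tfrac12y^{\gamma+1}\psi^2+\bar\sigma F_\gamma .
\label{parts}
\end{equation}
Let $\langle\cdot\rangle_k$ be the average with probability density $y^\gamma\psi_k^2/M_k$ on $(0,\infty)$. Then (\ref{parts}) gives $\langle\sigma\rangle_k=\bar\sigma$ for both states.

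\subsection{\bf An integral formula for $S_k$}

\noindent The equation for $\phi$ gives $\psi\phi'-\psi'\phi=F_\alpha$. Consider
\[
\Gamma=F_\beta\Big(\frac\phi\psi-\frac{wF_\alpha}{nF_{n-1}}\Big).
\]
By (\ref{ric}), the two terms $\pm F_\alpha F_\beta/\psi^2$ in $\Gamma'$ cancel, leaving
\[
\Gamma'=-y^\beta\psi\phi-\frac wn\Big(\frac{F_\alpha F_\beta}{F_{n-1}}\Big)' .
\]
The function $\Gamma$ vanishes at infinity. It also vanishes at $0$. For $k=0$ this follows from $\phi(0)=w(0)=0$. For $k=1$ we have $F_\alpha(0)=-\psi'(0)\phi(0)$ and $nF_{n-1}(0)=\psi'(0)^2$, so both terms in the bracket equal $\phi(0)/(\psi'(0)y)+O(y)$. Therefore
\begin{equation}
nS=-\int_0^\infty w\,(JF_{\gamma+1})'\,dy,\qquad J=\frac{F_\alpha F_\beta}{F_{n-1}F_{\gamma+1}} .
\label{Sform}
\end{equation}

\noindent Direct differentiation gives $-(JF_{\gamma+1})'=h\,y^{\gamma+1}\psi^2$, where $h=1-A_pA_q$ and
\[
A_p=\frac{F_{n+p}}{y^{p+1}F_{n-1}}-1=(p+1)\int_0^\infty\exp\Big[(p+1)\xi-\int_0^\xi K_{n-1}(e^\eta y)\,d\eta\Big]d\xi .
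\]
The last form follows by parts from $F_{n+p}=-\int_y^\infty z^{p+1}F_{n-1}'\,dz$. Since $K_{n-1}$ increases, $A_p$ and $A_q$ are positive and strictly decreasing. So $h$ is strictly increasing. Now $J(y)$ is the average of $h$ over $(y,\infty)$ with weight $z^{\gamma+1}\psi^2$. Hence $J$ is strictly increasing, and $h<J<1$.

\noindent Define
\begin{equation}
\Pi(y)=\frac1M\int_y^\infty\big[w(z)-w(y)\big]z^{\gamma+1}\psi^2\,dz,\qquad\text{so that}\qquad \Pi'=-\frac{w'F_{\gamma+1}}M<0 .
\end{equation}
Split the integral in (\ref{Sform}) at $y_*$. Two integrations by parts turn the part over $y>y_*$ into
\[
-M\int_{y_*}^\infty J\,d\Pi=J(y_*)\int_{y_*}^\infty\sigma y^\gamma\psi^2\,dy+M\int_{y_*}^\infty\Pi\,dJ .
\]
For $y<y_*$ we have $\sigma<0$ and $h<J(y_*)$, so the remaining part is at least $J(y_*)\int_0^{y_*}\sigma y^\gamma\psi^2\,dy$. We add the two parts, and from now on regard $J$ and $\Pi$ as functions of the level $\sigma\geq0$. The result is
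\begin{equation}
\frac{nS_1}{M_1}\ge\bar\sigma J_1(0)+\int_0^\infty\Pi_1\,dJ_1,\qquad
\frac{nS_0}{M_0}=-\int_0^\infty J_0\,d\Pi_0,\qquad \Pi_0(0)=\bar\sigma .
\label{two}
\end{equation}

\subsection{\bf Three comparisons at equal level}

\noindent {\bf (i) $Z_1>Z_0$ at every level $\sigma>0$.} From (\ref{ric}) and (\ref{dlny}),
\[
\frac{dZ_k}{d\sigma}=\frac{2(1+\sigma)Z_k-ny_k^{n+2}}{\sigma+Z_k}.
\]
Since $y_1>y_0$, the function $Z_1-Z_0$ has negative derivative at each of its zeros. If it were nonpositive at one level, it would be negative at all higher levels. By (\ref{dlny}), the ratio $y_1/y_0>1$ would then increase from that level on. This contradicts the limit in (\ref{yy}).

\medskip
\noindent {\bf (ii) $J_1>J_0$ at every level $\lambda>0$.} Since $\alpha+\beta=(n-1)+(\gamma+1)$,
\begin{equation}
\ln J=-\int_0^{p+1}\!\!d\xi\int_0^{q+1}\!\!d\eta\;\big(\partial_s^2\ln F_s\big)_{s=n-1+\xi+\eta}.
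\label{lnJ}
\end{equation}
The integrand is the variance of $\ln z$ for the probability density proportional to $z^s\psi_k^2$ on $z>y_k(\lambda)$. It is enough to show that this variance is smaller for $k=1$.

\noindent Fix $s$ and write $K^{(k)}$ for the function $K_s$ of state $k$. By (i) and (\ref{dlny}), if both states start from the same level, $\sigma_1$ exceeds $\sigma_0$ after any common increase of $\ln y$. So (\ref{haz}) gives $K^{(1)}>K^{(0)}$ at equal levels.

\noindent Now use the variable $\tau=\ln[F_s(y_k(\lambda))/F_s(z)]$. It has density $e^{-\tau}$ on $(0,\infty)$ for both states, and
\[
\frac{d\ln z}{d\tau}=\frac1{K^{(k)}},\qquad \frac{dK^{(k)}}{d\tau}=K^{(k)}+s+1-2\sigma_k .
\]
At $\tau=0$ we have $K^{(1)}>K^{(0)}$. Suppose that the two first meet at some $\tau>0$. Each increases with the level, and $K^{(1)}$ is the larger at equal levels, so $\sigma_1<\sigma_0$ at the meeting point. Then $d(K^{(1)}-K^{(0)})/d\tau=2(\sigma_0-\sigma_1)>0$, which is impossible at a first meeting.

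\noindent Thus $K^{(1)}>K^{(0)}$ for all $\tau$. The variance equals
\[
\frac12\int_0^\infty\!\!\int_0^\infty e^{-\tau-\tau'}\Big(\int_\tau^{\tau'}\frac{d\tau''}{K^{(k)}}\Big)^2d\tau\,d\tau',
\]
and is therefore smaller for $k=1$.

\medskip
\noindent {\bf (iii) $\Pi_1>\Pi_0$ at every level $\lambda>0$.} We first compare the functions $C_k(\lambda)=\langle(\sigma-\lambda)_+\rangle_k$. With all quantities evaluated at $y=y_k(\lambda)$,
\[
C_k'=-\frac{F_\gamma}{M},\qquad C_k''=\frac{y^{\gamma+1}\psi^2}{M(\lambda+Z_k)}>0 .
\]
So (\ref{parts}) becomes
\begin{equation}
C_k=\tfrac12(\lambda+Z_k)\,C_k''+(\lambda-\bar\sigma)\,C_k' .
\label{Code}
\end{equation}
Both $C_k$ vanish at infinity. Also $C_1(0)>\bar\sigma=C_0(0)$, because $\sigma_1$ takes negative values and $\sigma_0$ does not.

\noindent If $C_1-C_0$ were not positive everywhere, it would have a nonpositive minimum at some $\lambda>0$. There $C_1'=C_0'$ and $C_1''\ge C_0''>0$. Then (\ref{Code}) and (i) give $C_1>C_0$ at that point, a contradiction. Hence
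\begin{equation}
C_1(\lambda)>C_0(\lambda)\qquad\text{for all }\lambda\ge0 .
\label{cx}
\end{equation}

\noindent Next we show that $y_0(\sigma)$ is concave. Suppose that $w_0''<0$ on a maximal open interval in $(0,\infty)$. The function $\psi_0^2w_0''$ vanishes at both ends of the interval, even if an end is $0$ or $\infty$. By (\ref{ric}),
\[
(\psi_0^2w_0'')'=\psi_0^2\big[2w_0'^2-n(n-1)y^{n-2}\big].
\]
The bracket is strictly decreasing on the interval, since $w_0'>0>w_0''$. So $\psi_0^2w_0''$ first rises and then falls, and is positive inside the interval. This is a contradiction. Hence $w_0''\ge0$ and $\sigma_0''=2w_0'+yw_0''>0$, so the inverse function $y_0(\sigma)$ is concave.

\noindent By its definition, $\Pi_k(\lambda)=\langle g_k(\sigma)\rangle_k$, where
\[
g_k(\sigma)=\sigma-\lambda\,\frac{y_k(\sigma)}{y_k(\lambda)}\quad(\sigma>\lambda),\qquad g_k(\sigma)=0\quad(\sigma\le\lambda).
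\]
From (i) and (\ref{dlny}), $g_1\ge g_0$. Moreover $g_0'(\lambda^+)=Z_0/(\lambda+Z_0)>0$, and $g_0''\ge0$ on $(\lambda,\infty)$ by concavity. Thus
\[
g_0(\sigma)=g_0'(\lambda^+)\,(\sigma-\lambda)_++\int_\lambda^\infty g_0''(\lambda')\,(\sigma-\lambda')_+\,d\lambda'
\]
is a positive combination of the functions compared in (\ref{cx}). It follows that
\[
\Pi_1(\lambda)\ge\langle g_0\rangle_1>\langle g_0\rangle_0=\Pi_0(\lambda).
\]

\subsection{\bf Proof of the inequality}

\noindent Recall that $J_1$ is bounded and strictly increasing, and that $\Pi_0$ decreases from $\bar\sigma$ to $0$. Using (\ref{two}), then (iii), an integration by parts, and (ii), we obtain
\[
\frac{nS_1}{M_1}>\bar\sigma J_1(0)+\int_0^\infty\Pi_0\,dJ_1=-\int_0^\infty J_1\,d\Pi_0>-\int_0^\infty J_0\,d\Pi_0=\frac{nS_0}{M_0}.
\]
This proves Lemma \ref{lem:key}. \hfill$\square$

\section{\bf Other fields and potential wells}

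\noindent The proofs use only two properties of $U$. It is holomorphic in a sector, with an asymptotic Taylor series at $0$ and $O(x^{-2})$ decay. Also, its Taylor coefficients have the weight property of Section III. This gives the following extensions.

\noindent $\bullet$ {\em Axial gravitational modes.} The master equation of \cite{DR}, in which the matter is unperturbed, is (\ref{radial}) with $L^2=(m-1)(m+2)$ and $U=2r_x^2/r^2-r_{xx}/r$. Both properties hold, so Theorems \ref{thm:exp}--\ref{thm:one} apply.

\noindent $\bullet$ {\em Electromagnetic modes.} Here $U=0$, and the theorems apply again. Maxwell's equations are conformally invariant, so we may also allow a redshift function. Consider static, spherically symmetric metrics $g$ for which $g/|g_{tt}|$ is admissible and analytic. Two electromagnetic tones then determine $g/|g_{tt}|$, which is all that electromagnetic modes can determine.

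\noindent $\bullet$ {\em Potential wells.} Let $V$ be smooth, with a unique global minimum at $0$, $\liminf_{|x|\to\infty}V>V(0)$, and $V\sim V(0)+cx^n(1+a_1x+\cdots)$ with $c>0$. The low-lying eigenvalues of $-\hbar^2d^2/dx^2+V$ have the expansions $V(0)+c\,\varepsilon^nE_k$, with $\varepsilon=(\hbar^2/c)^{1/(n+2)}$ and $U=0$ (cf.\ \cite{MR}). Steps 2 and 3 of the Appendix prove this, with no rotation and with the quasimode cut off at fixed $|x|$. The proof of Theorem \ref{thm:main} then shows that \emph{the two lowest eigenvalues, modulo $O(\hbar^\infty)$, determine the Taylor series of $V$ at $0$ up to reflection}. Thus the result of \cite{CG,Hez} for wells holds with two levels in place of all, and needs neither $V'''(0)\ne0$ nor $V''(0)\neq0$.

\section{\bf Summary and concluding remarks}

\noindent The fundamental mode and the first overtone at large multipole number determine an admissible analytic wormhole, including its throat radius, the flatness of its neck and any asymmetry between its two sides. For smooth admissible wormholes, the expansions of these two tones carry exactly the same information as the Taylor series at the throat, up to reflection. The expansion of one tone says nothing about the odd coefficients.

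\noindent The result has limits. It uses infinitely many multipoles, and we give no error bound for a reconstruction from finitely many noisy frequencies. Wormholes with several throats are not covered. Also, Theorem \ref{thm:one} concerns asymptotic expansions. It leaves open whether the exact values of a single tone determine an analytic asymmetric wormhole.

\appendix
\section{Proof of the expansion at large $m$}

\noindent We prove Theorem \ref{thm:exp}. For real $x$ put
\[
W_\theta(x)=W(e^{i\theta}x),\quad U_\theta(x)=U(e^{i\theta}x),\quad \chi=\frac1{1+x^2},\quad \varrho=\frac{x^n}{1+x^{n+2}} .
\]
Let $\delta=|\varepsilon|$, so that $L^{-2}=c\,\delta^{n+2}$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $m$.

\noindent The function $-zW'(z)$ is positive for real $z\ne0$, by (a). By (b) and Cauchy's estimates, it is asymptotic to $ncz^n$ at $0$ and to $2z^{-2}$ at infinity, uniformly in smaller sectors. Also $-{\rm Im}\,W_\theta=\int_0^\theta{\rm Re}(-zW')|_{z=e^{i\vartheta}x}\,d\vartheta$. For a fixed small $\theta\in(0,\pi/(n+2))$ we therefore have
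\begin{equation}
-{\rm Im}\,W_\theta\gtrsim\varrho,\quad {\rm Re}(1-W_\theta)\gtrsim\min(x^n,1),\quad |W_\theta|+|U_\theta|\lesssim\chi,\quad \chi|1-W_\theta|\lesssim\varrho .
\label{bounds}
\end{equation}

\medskip
\noindent {\bf Step 1: the weakly damped modes lie near the barrier top.} Fix $B>0$, and let $\omega$ be a QNM with $|\arg\omega|\le B\delta^n$. With $\nu=b_0^2\omega^2/L^2$, there is a nonzero $u\in H^2(\mathbb R)$ such that
\[
-e^{-2i\theta}L^{-2}u''+(W_\theta+L^{-2}U_\theta)u=\nu u .
\]
Let $T=L^{-2}\|u'\|^2$, $G=\int\varrho|u|^2$ and $X=\int\chi|u|^2$. Pairing the equation with $u$ and using (\ref{bounds}) gives
\[
|\nu|\,\|u\|^2\lesssim T+X,\qquad T+G\lesssim|{\rm Im}\,\nu|\,\|u\|^2+L^{-2}X\lesssim\delta^n(T+X).
\]
So $T+G\lesssim\delta^nX$ for small $\delta$. Pairing with $\chi u$ instead, and using $|\chi'|\le\chi\leq1$, gives
\[
|\nu-1|\,X\lesssim T+G+L^{-2}X\lesssim\delta^nX .
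\]
Hence $\mu=(\nu-1)/(c\,\delta^n)=\delta^2(b_0^2\omega^2-L^2)$ lies in a bounded set independent of $m$.

\medskip
\noindent {\bf Step 2: counting the modes.} With $x=\delta y$, the numbers $\mu$ are eigenvalues of
\[
\mathcal H_\delta=-e^{-2i\theta}\frac{d^2}{dy^2}-\frac{1-W_\theta(\delta y)}{c\,\delta^n}+\delta^2U_\theta(\delta y).
\]
Its coefficients converge locally uniformly to those of $\mathcal H_0=-e^{-2i\theta}d^2/dy^2-e^{in\theta}y^n$. For small $\delta\ge0$, (\ref{bounds}) gives
\begin{equation}
{\rm Re}\,\big\langle u,(1+ie^{i\theta}\mathcal H_\delta)u\big\rangle\gtrsim\|u'\|^2+\int\big[1+\min(y^n,\delta^{-n})\big]|u|^2\,dy .
\label{coer}
\end{equation}
By the Lax--Milgram lemma, $R_\delta=(1+ie^{i\theta}\mathcal H_\delta)^{-1}$ exists and is uniformly bounded. The operator $R_0$ is compact.

\noindent Let $\delta_j\to0$ and let $v_j\to v$ weakly in $L^2$. By (\ref{coer}), the functions $R_{\delta_j}v_j$ are bounded in $H^1$ and have uniformly small tails, so they are precompact in $L^2$. Every limit lies in the form domain of $\mathcal H_0$ and solves the limiting equation, so it equals $R_0v$. Since $R_0$ is compact, $(R_{\delta_j}-R_0)v_j\to0$ for every such sequence. Hence $\|R_\delta-R_0\|\to0$.

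\noindent For $|\arg\zeta|<\pi$, the spectrum of $-d^2/dy^2+\zeta y^n$ consists of the algebraically simple eigenvalues $\zeta^{2/(n+2)}e_k$. This is the standard consequence of scaling and analyticity in $\zeta$ \cite{Sim}. Taking $\zeta=e^{i((n+2)\theta-\pi)}$ shows that $\mathcal H_0$ has the simple eigenvalues $e^{-2\pi i/(n+2)}e_k$.

\noindent By norm resolvent convergence \cite{Kato}, each of these attracts exactly one simple eigenvalue $\mu_k(\delta)$ of $\mathcal H_\delta$, and the spectral projections $P_{k,\delta}$ converge in norm. For small $\delta$ there are no other eigenvalues in a given bounded set. The corresponding QNMs have
\[
\arg\omega=-\tfrac12c\,\delta^n\Big[e_k\sin\frac{2\pi}{n+2}+o(1)\Big].
\]
Together with Step 1, in which $B$ is arbitrary, this identifies $\mu_k(\delta)$ with the $k$-th tone.

\medskip
\noindent {\bf Step 3: all orders.} Each Rayleigh--Schr\"odinger correction to $\psi_k$ solves an equation $(H-e_k)u=v$, where $v$ is a sum of polynomials times earlier terms. By variation of parameters and the Liouville--Green asymptotics \cite{Olv}, the corrections are entire and decay faster than any power in closed subsectors of $|\arg(\pm y)|<\pi/(n+2)$.

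\noindent Truncate the eigenfunction series at order $\varepsilon^N$, and evaluate it at $e^{i(\theta-\pi/(n+2))}y$ with $y$ real. Call the result $u^{(N)}$. Let $\mu^{(N)}$ be $e^{-2\pi i/(n+2)}$ times the series (\ref{RS}), truncated at the same order. Since $W_\theta$ and $U_\theta$ are bounded, their Taylor remainder estimates hold on the whole real line. Therefore
\[
\|(\mathcal H_\delta-\mu^{(N)})u^{(N)}\|=O(\delta^{N+1}).
\]
Applying the uniformly bounded projection $P_{k,\delta}$ gives
\[
|\mu_k(\delta)-\mu^{(N)}|\;\|P_{k,\delta}u^{(N)}\|=O(\delta^{N+1}).
\]
As $\delta\to0$, $P_{k,\delta}u^{(N)}$ tends to a nonzero eigenfunction of $\mathcal H_0$. So $\mu_k(\delta)=\mu^{(N)}+O(\delta^{N+1})$ for every $N$, which is (\ref{expansion}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{DAK} P. Dutta Roy, S. Aneesh and S. Kar, Eur. Phys. J. C {\bf 80}, 850 (2020), arXiv:1910.08746.
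\bibitem{KMMS} S. Kar, S. Minwalla, D. Mishra and D. Sahdev, Phys. Rev. D {\bf 51}, 1632 (1995).
\bibitem{DR} P. Dutta Roy, arXiv:2110.05019.
\bibitem{Kon} R. A. Konoplya, Phys. Lett. B {\bf 784}, 43 (2018), arXiv:1805.04718.
\bibitem{VK} S. H. V\"olkel and K. D. Kokkotas, Class. Quantum Grav. {\bf 35}, 105018 (2018), arXiv:1802.08525.
\bibitem{CG} Y. Colin de Verdi\`ere and V. Guillemin, {\em A semi-classical inverse problem I: Taylor expansions}, arXiv:0802.1605.
\bibitem{Hez} H. Hezari, {\em Inverse spectral problem for Schr\"odinger operators}, arXiv:0801.3283.
\bibitem{Ian} A. Iantchenko, {\em An inverse problem for trapping point resonances}, arXiv:0902.4650.
\bibitem{CdV} Y. Colin de Verdi\`ere, {\em A semi-classical inverse problem II: reconstruction of the potential}, arXiv:0802.1643.
\bibitem{WW} K. Wang, arXiv:2608.04796; Q. Wei, arXiv:2608.11111.
\bibitem{Hall} R. L. Hall, {\em Constructive inversion of energy trajectories in quantum mechanics}, arXiv:quant-ph/9812058.
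\bibitem{FM} V. Ferrari and B. Mashhoon, Phys. Rev. D {\bf 30}, 295 (1984); Y. Hatsuda, Phys. Rev. D {\bf 101}, 024008 (2020).
\bibitem{CW} H. Christianson and J. Wunsch, arXiv:1103.3908; R. Booth, H. Christianson, J. Metcalfe and J. Perry, arXiv:1712.05853.
\bibitem{AC} J. Aguilar and J. M. Combes, Commun. Math. Phys. {\bf 22}, 269 (1971).
\bibitem{top} P. Briet, J. M. Combes and P. Duclos, Commun. Partial Differ. Equ. {\bf 12}, 201 (1987); J. Sj\"ostrand, Lecture Notes in Math. {\bf 1256}, 402 (1987).
\bibitem{Was} W. Wasow, {\em Asymptotic Expansions for Ordinary Differential Equations} (Wiley, 1965).
\bibitem{SS} M. Shaked and J. G. Shanthikumar, {\em Stochastic Orders} (Springer, 2007).
\bibitem{Olv} F. W. J. Olver, {\em Asymptotics and Special Functions} (Academic Press, 1974), Chap. 6.
\bibitem{MR} A. Martinez and M. Rouleux, Commun. Partial Differ. Equ. {\bf 13}, 1157 (1988).
\bibitem{Sim} B. Simon, Ann. Phys. (N.Y.) {\bf 58}, 76 (1970).
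\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1976), Chap. IV.
\end{thebibliography}

\end{document}
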